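\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\smod}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Kac}{\mathsf{K}^{\mathrm{b}}_{\mathrm{ac}}}
\newcommand{\Kt}{\mathsf{K}_{\triangle}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
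\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\underline{\mathcal{H}}}
\newcommand{\xto}[1]{\xrightarrow{#1}}

\begin{document}
\title[Singularity categories via long exact sequences]{Singularity categories of hereditary derived categories via long exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kimura's triangle equivalence $\smod\Db(\md A)\simeq\Db(\md(\smod A))$ for a hereditary algebra $A$. Our equivalence is explicit: it takes a triangle to its long exact cohomology sequence, viewed as a complex over $\smod A$. The proof needs no repetitive categories, tilting theory or realization functors, and it works for every hereditary abelian category with enough projectives.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite dimensional hereditary algebra over an arbitrary field. The finitely presented functors on $\Db(\md A)$ form a Frobenius category. For representation finite $A$, Iyama and Oppermann \cite{IO} identified its stable category $\smod\Db(\md A)$ with the derived category of the stable Auslander algebra. Kimura \cite{Ki} removed the finiteness assumption. The purpose of this paper is to give a simpler proof of his result.

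\begin{theorem}[{\cite[Theorem 1.1]{Ki}}; see Theorem \ref{thm-main}]\label{intro-main}
For every finite dimensional hereditary algebra $A$, there is a triangle equivalence
\[
\smod\Db(\md A)\simeq\Db(\md(\smod A)).
\]
\end{theorem}

By \cite{Bu,KV}, the left hand side is also the singularity category of $\Db(\md A)$.

Kimura identifies $\Db(\md A)$ with the repetitive category of $\smod A$, and extends Happel's theorem on repetitive algebras to dualizing varieties. Hanihara \cite{Han} later generalized Theorem \ref{intro-main} to Yoneda categories of arbitrary finite dimensional algebras, using a $t$-structure and a realization functor. His separate argument for finite global dimension \cite[Section 3]{Han} is the simplest earlier proof that we know. It constructs a subcategory of the singularity category, computes its morphisms and extensions, and shows that it generates by filtering an arbitrary functor. It then applies Keller's theorem on tilting subcategories \cite{Ke} and a bound on global dimension from \cite{AR}. According to \cite[Section 7]{nder}, which treats an $n$-abelian analog, Sauter has a version for exact categories. We have not seen that work, and we claim no novelty for the generality of our statements.

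These proofs of Kimura and Hanihara build the singularity category up from a subcategory. We instead write down a functor defined on all of it. An object of $\smod\Db(\md A)$ is given by a triangle, and we take its long exact cohomology sequence. For an abelian category $\cH$, let $\Kac(\cH)$ be the homotopy category of bounded exact complexes.

\begin{theorem}[Lemma \ref{lem-triangles}, Theorem \ref{thm-les}]\label{intro-les}
For every hereditary abelian category $\cH$, taking long exact cohomology sequences gives a triangle equivalence
\[
\smod\Db(\cH)\simeq\Kac(\cH).
\]
\end{theorem}

Full faithfulness is proved for all objects at once, from the shape of a $3\times3$ matrix (Lemma \ref{lem-key}). After that, generators are needed only in a bounded homotopy category, where they are evident. Thus we need neither a generation argument in the singularity category nor a theorem providing a triangle functor. No duality is used either. In Section \ref{sec-proof} we factor out the projective objects by the same method and obtain Theorem \ref{intro-main}.

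The contribution of this paper is the argument of Section \ref{sec-les}. Section \ref{sec-prelim} is standard. The equivalence in Proposition \ref{prop-stable}(b) is due to Chen and Chen \cite[Corollary 4.6, Remark 4.7]{CC} when there are also enough injectives; for kernels in stable categories of hereditary rings, compare \cite{MZ}. We include direct proofs of both facts. Truncating resolutions by an internal degree is a familiar device for graded singularity categories \cite{Or,Ya}, and related degree arguments occur in \cite{Ki,Han}. The question of which long exact sequences come from triangles is studied in \cite{Ne,St}.

\begin{notation}
Functors are additive, and the categories $\cC$, $\cT$, $\cH$ below are skeletally small. We write $\cC(X,Y)$ for the morphisms in an additive category $\cC$, and $\K(\cC)$ for the homotopy category of cochain complexes over $\cC$. Its full subcategories, such as $\Kb(\cC)$, are taken to be closed under isomorphisms. A functor $\cC\to\cC'$ is applied to complexes term by term, which gives a triangle functor $\K(\cC)\to\K(\cC')$.
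\end{notation}

\section{Preliminaries}\label{sec-prelim}

\subsection{Hom complexes}
Let $\cC$ be an additive category and $E\colon\cC^{\rm op}\times\cC\to\mathcal{A}b$ a functor additive in each variable. We write the action of morphisms on $E$ as composition. For complexes $T,S$ over $\cC$, define a complex $E^\bullet(T,S)$ by
\[
E^n(T,S)=\prod_{i\in\mathbb{Z}}E(T^i,S^{i+n}),\qquad \partial f=d_Sf-(-1)^nfd_T.
\]
A short exact sequence of such functors $E$ gives a short exact sequence of complexes. For $E=\cC(-,-)$, the zeroth cohomology of $\cC^\bullet(T,S)$ is $\K(\cC)(T,S)$. The next lemma is the usual construction of a homotopy.

\begin{lemma}\label{lem-homotopy}
The complex $E^\bullet(T,S)$ is exact in each of the following cases.
\begin{itemize}
\item[{\rm(a)}] $T^i=0$ for $i\gg0$, and $E(W,S)$ is exact for all $W\in\cC$.
\item[{\rm(b)}] $S^i=0$ for $i\ll0$, and $E(T,W)$ is exact for all $W\in\cC$.
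\end{itemize}
\end{lemma}

\begin{proof}
(a) After shifting $S$, it suffices to treat a cocycle $f$ of degree zero. We construct $h^i\in E(T^i,S^{i-1})$ with $f^i=dh^i+h^{i+1}d$ by descending induction, starting with $h^i=0$ for $i\gg0$. If the $h^j$ with $j>i$ have been found, then
\[
d(f^i-h^{i+1}d)=(f^{i+1}-dh^{i+1})d=h^{i+2}dd=0,
\]
and the exactness of $E(T^i,S)$ provides $h^i$. Part (b) is dual.
\end{proof}

\subsection{Functor categories}
Here we express both sides of Theorem \ref{intro-main} as homotopy categories. Let $\md\cC$ be the category of functors $\cC^{\rm op}\to\mathcal{A}b$ isomorphic to $\Cok\cC(-,u)$ for a morphism $u$ of $\cC$. We use three classical facts.
\begin{itemize}
\item[(F1)] If $\cC$ has weak kernels, then $\md\cC$ is abelian, with exactness tested objectwise. Its subcategory $\proj\cC$ of projectives consists of the direct summands of representable functors \cite{Au}.
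\item[(F2)] If $\cT$ is triangulated, then $\md\cT$ is a Frobenius abelian category (\cite{Fr}, \cite[4.2]{Kr1}). Its stable category is denoted by $\smod\cT$.
\item[(F3)] For a Frobenius abelian category, $P\mapsto\Ker d_P^0$ is a triangle equivalence from the homotopy category of exact complexes of projectives to the stable category (\cite{Bu}, \cite[Section 4.4]{Kr2}).
\end{itemize}

\begin{lemma}\label{lem-kernels}
If $\cC$ has kernels, then the Yoneda functor induces a triangle equivalence $\Kb(\cC)\simeq\Db(\md\cC)$.
\end{lemma}

\begin{proof}
Idempotents split in $\cC$, so $\cC\simeq\proj\cC$. For $u\colon X\to Y$, the sequence
\[
0\to\cC(-,\Ker u)\to\cC(-,X)\to\cC(-,Y)\to\Cok\cC(-,u)\to0
\]
is exact. Hence every object of $\md\cC$ has a finite projective resolution, and $\Kb(\proj\cC)\simeq\Db(\md\cC)$.
\end{proof}

\begin{definition}
Let $\cT$ be a triangulated category with suspension $[1]$. We write $\Kt(\cT)$ for the triangulated subcategory of $\K(\cT)$ formed by the complexes $T$ such that $\cT(W,T)$ is exact for all $W\in\cT$. A distinguished triangle $(f,g,h)$ gives a complex
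\begin{equation}\label{eq-unrolled}
\cdots\to Y[-1]\xto{g[-1]}Z[-1]\xto{h[-1]}X\xto{f}Y\xto{g}Z\xto{h}X[1]\xto{f[1]}Y[1]\to\cdots
\end{equation}
with $X$ in degree zero. We call it an \emph{unrolled triangle}.
\end{definition}

If $T$ is an unrolled triangle, then both $\cT(W,T)$ and $\cT(T,W)$ are exact for all $W\in\cT$.

\begin{lemma}\label{lem-triangles}
The functor $T\mapsto\Ker\cT(-,d_T^0)$ is a triangle equivalence $\Kt(\cT)\simeq\smod\cT$. Every object of $\Kt(\cT)$ is isomorphic to an unrolled triangle.
\end{lemma}

\begin{proof}
By Yoneda's lemma, (F2) and (F3), this is a fully faithful triangle functor. It sends \eqref{eq-unrolled} to $\Ker\cT(-,f)\simeq\Cok\cT(-,g[-1])$. Since $g$ can be any morphism of $\cT$, every object of $\smod\cT$ is isomorphic to the image of an unrolled triangle. Both claims follow.
\end{proof}

\section{Long exact sequences}\label{sec-les}

This section proves Theorem \ref{intro-les}. Let $\cH$ be a hereditary abelian category, meaning that $\Ext^i_{\cH}=0$ for $i\geq2$, and put $\cD=\Db(\cH)$. Recall (\cite[1.6]{Kr1}) that for $X\in\cD$ and $M,N\in\cH$ we have
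\begin{equation}\label{eq-hereditary}
X\simeq\bigoplus_i\Ho^i(X)[-i],\qquad \cD(M[-i],N[-j])=0\ \text{ unless } j\in\{i-1,i\}.
\end{equation}
Let $\tau_{<0},\tau_{>0}\colon\cD\to\cD$ be the standard truncation functors. They come with natural morphisms $\iota_Y\colon\tau_{<0}Y\to Y$ and $\pi_X\colon X\to\tau_{>0}X$.

\begin{lemma}\label{lem-key}
There is an exact sequence, natural in $X,Y\in\cD$,
\[
0\to\cD(\tau_{>0}X,Y)\oplus\cD(X,\tau_{<0}Y)\to\cD(X,Y)\xto{\Ho^0}\cH(\Ho^0X,\Ho^0Y)\to0,
\]
whose first map is $(u,v)\mapsto u\pi_X+\iota_Yv$.
\end{lemma}

\begin{proof}
Both maps are natural, so we may check exactness for fixed $X$ and $Y$. By \eqref{eq-hereditary}, we can write $X=X_-\oplus X_0\oplus X_+$, where the summands have cohomology only in negative degrees, degree zero and positive degrees respectively. Decompose $Y$ likewise. Then $\pi_X$ is identified with the projection onto $X_+$, and $\iota_Y$ with the inclusion of $Y_-$. Again by \eqref{eq-hereditary}, the morphisms $X\to Y$ are the matrices
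\[
\begin{pmatrix}a&b&0\\0&c&p\\0&0&q\end{pmatrix}\colon X_-\oplus X_0\oplus X_+\longrightarrow Y_-\oplus Y_0\oplus Y_+.
\]
The functor $\Ho^0$ extracts the entry $c\in\cD(X_0,Y_0)=\cH(\Ho^0X,\Ho^0Y)$. Its kernel is the direct sum of the last column, which is $\cD(X_+,Y)$, and the first row, which is $\cD(X,Y_-)$. The sum is direct because their common entry is zero.
\end{proof}

\begin{theorem}\label{thm-les}
The functor $\Ho^0\colon\cD\to\cH$, applied term by term, gives a triangle equivalence $\Kt(\cD)\simeq\Kac(\cH)$.
\end{theorem}

\begin{proof}
The triangle functor $\Ho^0\colon\K(\cD)\to\K(\cH)$ sends an unrolled triangle to its long exact cohomology sequence, which is bounded. By Lemma \ref{lem-triangles}, it restricts to a functor $\Kt(\cD)\to\Kac(\cH)$, and full faithfulness can be checked on unrolled triangles $T,S$. Lemma \ref{lem-key} gives a short exact sequence of complexes
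\[
0\to\cD^\bullet(\tau_{>0}T,S)\oplus\cD^\bullet(T,\tau_{<0}S)\to\cD^\bullet(T,S)\to\cH^\bullet(\Ho^0T,\Ho^0S)\to0,
\]
where the truncations are also applied term by term. For each $W\in\cD$, we have $\tau_{>0}(W[n])=0$ for $n\gg0$ and $\tau_{<0}(W[n])=0$ for $n\ll0$. In view of \eqref{eq-unrolled}, this gives $\tau_{>0}(T^i)=0$ for $i\gg0$ and $\tau_{<0}(S^i)=0$ for $i\ll0$. Hence the two summands on the left are exact, by Lemma \ref{lem-homotopy}(a) and (b) respectively. Taking cohomology in degree zero shows that the functor is fully faithful.

Its essential image is therefore a triangulated subcategory. It contains all short exact sequences, since each of them is the cohomology sequence of its own triangle. These generate $\Kac(\cH)$, by induction on length. Indeed, let $C=(C^0\to\cdots\to C^m)$ be a bounded exact complex with $m\geq3$, and put $N=\Ker d^2$. The subcomplex $C'=(C^0\to C^1\to N)$ is a short exact sequence. Cancelling the identity maps of $C^0$ and $C^1$ in the cone of $C'\to C$ shows that this cone is homotopy equivalent to the shorter exact complex $(N\to C^2\to\cdots\to C^m)$.
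\end{proof}

\section{Proof of Theorem \ref{intro-main}}\label{sec-proof}

From now on, $\cH$ is a hereditary abelian category with enough projectives. Let $\cP(M,N)\subset\cH(M,N)$ consist of the morphisms that factor through a projective object, and let $\sH=\cH/\cP$ be the stable category.

\begin{lemma}\label{lem-exact}
For each $M\in\cH$, the functor $\cP(M,-)$ is exact.
\end{lemma}

\begin{proof}
Let $0\to N'\to N\to N''\to0$ be exact. The map $\cP(M,N')\to\cP(M,N)$ is injective because $N'\to N$ is a monomorphism. The map $\cP(M,N)\to\cP(M,N'')$ is surjective because morphisms from projectives to $N''$ lift to $N$. Finally, suppose that a composite $M\to P\to N$ with $P$ projective becomes zero in $N''$. Then $M\to P$ factors through $P'=\Ker(P\to N'')$, and $P\to N$ restricts to $P'\to N'$. Since $\cH$ is hereditary, the subobject $P'$ of $P$ is projective. So $M\to P'\to N'$ is a preimage in $\cP(M,N')$.
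\end{proof}

\begin{proposition}[cf.\ \cite{CC,MZ}]\label{prop-stable}
The stable category has the following properties.
\begin{itemize}
\item[{\rm(a)}] $\sH$ has kernels.
\item[{\rm(b)}] The projection $\cH\to\sH$ induces a triangle equivalence $\Kac(\cH)\simeq\Kb(\sH)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $B$ be a bounded complex and $C$ an exact complex over $\cH$. By Lemmas \ref{lem-exact} and \ref{lem-homotopy}(a), the kernel $\cP^\bullet(B,C)$ of the surjection
\begin{equation}\label{eq-qis}
\cH^\bullet(B,C)\longrightarrow\sH^\bullet(B,C)
\end{equation}
is exact. Thus \eqref{eq-qis} is a quasi-isomorphism.

(a) Given $u\colon L\to N$ in $\cH$, take for $C$ the exact complex $(\Ker u\to L\to N\to\Cok u)$ and for $B$ a single object $M$. Since $\cH(M,-)$ is left exact, \eqref{eq-qis} shows that
\[
0\to\sH(M,\Ker u)\to\sH(M,L)\to\sH(M,N)
\]
is exact. So $\Ker u$ is also a kernel of $u$ in $\sH$.

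(b) The functor is fully faithful by \eqref{eq-qis}, so its essential image is a triangulated subcategory. It sends an augmented projective resolution $0\to P_1\to P_0\to M\to0$ to the stalk complex $M$. Since stalk complexes generate $\Kb(\sH)$ under shifts and cones, the functor is dense.
\end{proof}

Theorem \ref{intro-main} is the case $\cH=\md A$ of the next statement.

\begin{theorem}\label{thm-main}
For every hereditary abelian category $\cH$ with enough projectives, there are triangle equivalences
\[
\smod\Db(\cH)\simeq\Kt(\Db(\cH))\simeq\Kac(\cH)\simeq\Kb(\sH)\simeq\Db(\md\sH).
\]
\end{theorem}

\begin{proof}
The first three are Lemma \ref{lem-triangles}, Theorem \ref{thm-les} and Proposition \ref{prop-stable}(b). The last is Lemma \ref{lem-kernels}, which applies by Proposition \ref{prop-stable}(a).
\end{proof}

\begin{remark}
For a triangle $X\xto{f}Y\to Z\to X[1]$ in $\cD=\Db(\cH)$, the composite equivalence sends the functor $\Ker\cD(-,f)$ to the bounded complex
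\[
\cdots\to\sH(-,\Ho^{-1}Z)\to\sH(-,\Ho^0X)\to\sH(-,\Ho^0Y)\to\sH(-,\Ho^0Z)\to\cdots,
\]
with $\sH(-,\Ho^0X)$ in degree zero.
\end{remark}

\end{document}
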